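\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
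\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title{Exceptional valuations and cobordant resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of W{\l}odarczyk's description of the Cox algebra of a
locally toric morphism, and of his criterion for the cobordant blow-up of a
locally monomial ideal to resolve a subscheme. A comparison of two valuations
replaces the toric Cox construction and the dual complexes.

The description is proved as originally stated. The criterion is false as
originally stated. We give counterexamples and prove it with the missing
hypotheses on codimension, on any regular noetherian scheme. Its applications
to hypersurfaces and to the order of an ideal need no additional hypotheses.
\end{abstract}

\maketitle

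\section{Introduction}

A birational modification often becomes simpler when it is written as a torus
quotient. This principle underlies the homogeneous coordinates of Cox
\cite{Cox}, birational cobordisms \cite{W00}, and Mori dream spaces \cite{HK}.
In resolution of singularities it appears in the weighted blow-ups of McQuillan
\cite{McQ} and Abramovich--Temkin--W{\l}odarczyk \cite{ATW}, in their
presentation by extended Rees algebras \cite{QR}, \cite{W22}, and in the
multi-weighted blow-ups of Abramovich--Quek \cite{AQ}, which build on work of
Satriano \cite{Sat}.

In \cite{W23}, W{\l}odarczyk attached Cox spaces $B_+\to B$ to every proper
birational morphism $\pi\colon W\to X$ of normal schemes. For a locally toric
morphism he showed that, locally and up to a torus factor,
\begin{equation}\label{eq:B}
B=\Spec_X\cO_X[t_1^{-1},\ldots,t_k^{-1},
u_1\bt^{\nu(u_1)},\ldots,u_n\bt^{\nu(u_n)}],
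\end{equation}
and that $B_+\subset B$ are regular when $X$ is \cite[Theorem 3.4.3]{W23}. Here
the $u_j$ are toric parameters and $\nu=(\nu_1,\ldots,\nu_k)$ lists the
exceptional valuations. The main resolution theorem \cite[Theorem 4.4.5]{W23}
rests on this description. It asserts that the cobordant blow-up of a locally
monomial ideal $\cJ$ resolves a subscheme $Y$, provided that $Y$ and its weighted
normal cones are regular away from the zeros of $\cJ$ and of its initial forms,
respectively.

The proof in \cite{W23} first develops the toric Cox construction (\S2). It then
matches exceptional divisors and their strata across toric charts (\S3.2),
compares three dual complexes (\S4.1), and studies iterated gradations (\S4.2).
We know of no other proof in this generality. Masamura's recent treatment of
relative Cox sheaves \cite{Mas} also reduces to that toric computation.

None of these steps is used here. We take the algebra \eqref{eq:B} as a candidate
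and read off from its equations that each $t_i^{-1}$ is prime. The order of
vanishing along $t_i^{-1}$ is then a valuation $\mu_i\le\nu_i$. Since the center
of $\nu_i$ on $W$ has codimension one, $\mu_i=\nu_i$, and the candidate is the
Cox algebra (Lemma \ref{key}, Theorems \ref{structure} and \ref{toric}). The
resolution theorem then comes down to an inclusion of two prime ideals of the
same height (Theorem \ref{main}). It requires neither a ground field nor a
catenarity assumption.

The resolution theorem does need a correction. Its original proof relies on
\cite[Lemma 4.4.3]{W23}, according to which the weighted normal cones have the
same codimension as $Y$. With two valuations both the lemma and the theorem fail,
already for the curve $x^3=y^4$ (Example \ref{ex1}). We therefore include the
codimension among the hypotheses. The resulting condition is necessary and
sufficient for the strict transform to be regular and transversal to the
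exceptional divisor. The variant for weak transforms fails for a second reason
(Example \ref{ex2}), and we determine the further condition that it needs. The
theorems on the order and on hypersurfaces \cite[Theorems 4.7.2, 4.5.9]{W23}
follow without any added hypothesis (Corollaries \ref{order} and \ref{newton}).

Several ingredients come from earlier work. Testing a candidate Cox ring by the
primality of its variables is the method of Hausen \cite{Hau} and
Hausen--Keicher--Laface \cite[\S2]{HKL}. H\"ubl and Swanson
\cite[Corollary 3.3]{HuS} proved that the Rees valuations of a monomial ideal in
a regular ring are monomial. Lemma \ref{key} is related to both results but uses
neither. The equations of $B$, Lemmas \ref{open} and \ref{strata}, and the idea
of lifting parameters from a stratum are in \cite{W23}; see also \cite{W22} and
\cite[\S1.6.3]{ADHL}. We prove everything that we need from these sources. The
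criterion itself belongs to the tradition of Newton nondegeneracy \cite{Kou} and
sch\"on compactifications \cite{Tev}.

\subsection{Preliminaries}

Schemes are noetherian. Throughout, $\pi\colon W\to X$ is a proper birational
morphism of normal integral schemes with function field $K$. Elements of a
regular local ring are called \emph{parameters} if they form part of a regular
system of parameters.

\subsubsection{Cox spaces}
Let $E_1,\ldots,E_k$ be the prime divisors of $W$ whose images have codimension
at least two, and let $\nu=(\nu_1,\ldots,\nu_k)$ be their valuations. Take
variables $t_1,\ldots,t_k$, put $s_i=t_i^{-1}$, and define
\[
\cC=\bigoplus_{a\in\ZZ^k}\cO_W\Bigl(-\sum a_iE_i\Bigr)\bt^a,\qquad
\cA=\pi_*\cC,\qquad B_+=\Spec_W\cC,\qquad B=\Spec_X\cA .
\]
The \emph{exceptional divisor} of $B$ is $D=V(s_1\cdots s_k)$. If $\pi$ is the
normalized blow-up of an ideal $\cJ$, then $B_+\to X$ is the \emph{cobordant
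blow-up} of $\cJ$.

Over an open affine $U=\Spec R$, a divisor $E_i$ that misses $\pi^{-1}(U)$
contributes only a Laurent variable $t_i^{\pm1}$. In local statements we omit
these \emph{torus factors}. As $R$ is normal and $\pi$ is an isomorphism over the
points of codimension one, we then have
\[
A:=\cA(U)=\bigoplus_{a\in\ZZ^k}
\{f\in R\mid \nu_i(f)\ge a_i\text{ for all }i\}\,\bt^a .
\]
In particular, $B\smallsetminus D=X\times\GG_m^k$.

\subsubsection{Transforms of ideals}
For a nonzero ideal $\cI\subset\cO_X$, let $\nu_i(\cI)$ be the order of
$\cI\cO_W$ along $E_i$. The \emph{weak} and the \emph{strict transform} of $\cI$
are the ideals
\[
\sigma^\circ(\cI)=\bt^{\nu(\cI)}\cI\cdot\cA
\quad\subset\quad
\sigma^s(\cI)=\cA\cap\cI[\bt^{\pm1}] .
\]
They agree off $D$, and $V(\sigma^s(\cI))$ is the schematic closure of
$V(\cI)\times\GG_m^k$.

\begin{lemma}\label{open}
\leavevmode
\begin{enumerate}
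\item If $\pi$ is the normalized blow-up of $\cJ$ and $\codim V(\cJ)\ge2$, then
the natural map identifies $B_+$ with $B\smallsetminus V(\sigma^\circ(\cJ))$.
\item If $X$ is regular, then $B_+\to B$ is an open immersion for every $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $X$ is affine. For $0\ne F=f\bt^a\in A$, let $W_F$ be the complement
of the effective divisor $\divv_W(f)-\sum a_iE_i$. Then $F$ is invertible on
$W_F$, and clearing poles by powers of $F$ gives $\cC(W_F)=A[1/F]$. So if $W_F$
is affine, the part of $B_+$ above it maps isomorphically onto
$B\smallsetminus V(F)$. If affine sets $W_F$ cover $W$, then $B_+\to B$ is a
separated local isomorphism with integral source. Hence it is an open immersion
onto the union of the corresponding sets $B\smallsetminus V(F)$.

(1) Here $\cJ\cO_W=\cO_W(-\sum\nu_i(\cJ)E_i)$. The standard affine charts are the
$W_F$ with $F=f\bt^{\nu(\cJ)}$, where $f$ runs over generators of $\cJ$.

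(2) Take a finite affine cover of $W$. The complement of each member is the
support of an effective Weil divisor $G$ \cite[21.12.7]{EGA}. After shrinking
$X$, we have $\pi_*G=\divv_X(f)$ for some $f$, and so
$G=\divv_W(f)-\sum a_iE_i$ for some $a$.
\end{proof}

\section{Cox algebras of monomial morphisms}

\subsection{Comparison of valuations}

\begin{definition}
Let $u_1,\ldots,u_n\in R$ be nonzero. The morphism $\pi$ is \emph{monomial in
$u_1,\ldots,u_n$} over $U=\Spec R$ if $\pi^{-1}(U)$ is covered by affine charts
$\Spec C$, where each $C\subset K$ is the normalization of an $R$-algebra
generated by Laurent monomials in the $u_j$.
\end{definition}

The normalized blow-up of an ideal generated by monomials in the $u_j$ is an
example. For a monomial morphism put
\[
w_j=\nu(u_j)\in\ZZ^k_{\ge0},\qquad u_j'=u_j\bt^{w_j},\qquad
A'=R[s_1,\ldots,s_k,u_1',\ldots,u_n']\subset A .
\]
Since $t_i\notin A$, no $s_i$ is a unit of $A'$.

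\begin{lemma}\label{key}
If $s_1,\ldots,s_k$ are prime elements of $A'$, then $A'=A$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be the $s_i$-adic valuation of the noetherian domain $A'$, and put
$\mu=(\mu_1,\ldots,\mu_k)$. For $l\ne i$ we have $s_l/s_i\notin A$, so
$\mu_i(s_l)=0$. An element of $R[\bt^{\pm1}]=A'[1/s_1\cdots s_k]$ lies in $A'$
exactly when all the $\mu_i$ are nonnegative on it, as one sees by cancelling the
primes $s_i$ from its denominator. Thus, for $f\in R$,
\[
f\bt^a\in A'\iff\mu_i(f)\ge a_i\text{ for all }i .
\]
It suffices to show that $\mu_i=\nu_i$ on $K$.

For $0\ne f\in R$ we have $f\bt^{\mu(f)}\in A'\subset A$, so
$\mu_i(f)\le\nu_i(f)$. Equality holds for $f=u_j$, because $u_j'\in A'$.
Consequently $\mu_i=\nu_i$ on Laurent monomials, and $\mu_i\le\nu_i$ on
$R[1/u]$, where $u=u_1\cdots u_n$.

Choose a chart $\Spec C$ meeting $E_i$, and let $\fp\subset C$ be the height one
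prime of $E_i$. The valuation $\mu_i$ is nonnegative on $R$ and on the Laurent
monomials in $C$, hence on $C$. Also $C\subset R[1/u]$, since the latter ring is
normal. Therefore
\[
\fq:=\{c\in C\mid\mu_i(c)>0\}
\]
is a prime ideal contained in $\fp$. Some $u_j$ lies in $\fp$: otherwise $C_\fp$
would be a local ring of $C[1/u]=R[1/u]$, and $E_i$ would not be exceptional.
This $u_j$ also lies in $\fq$. So $\fq\ne0$, and hence $\fq=\fp$. It follows that
$\mu_i$ vanishes on the units of the discrete valuation ring $C_\fp$, so it is a
multiple of $\nu_i$ on $K$. Evaluating at $u_j$ gives $\mu_i=\nu_i$.
\end{proof}

\subsection{Regular schemes}

\subsubsection{Coordinates}\label{coord}
Let $X$ be regular. We call $u_1,\ldots,u_n\in R$ \emph{coordinates} on
$U=\Spec R$ if, at each point of $U$, those which vanish there are parameters.
The schemes $V(u_j\mid j\in I)$ are then regular. Shrinking $U$ around a given
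point, we always arrange that each of them is integral or empty.

An ideal is \emph{locally monomial} if it is locally generated by monomials in
coordinates. This includes the locally monomial ideals of \cite{W23}; see
\ref{charts}.\footnote{The normalization of the blow-up is finite in this
generality too. Over the local rings of $X$ this is Rees's theorem on
analytically unramified rings \cite[\S9.2]{HS}. It globalizes because the blow-up
is normal where $u_1\cdots u_n\ne0$ \cite[Tag 0333]{Stacks}.}

\begin{theorem}\label{structure}
Let $X$ be regular, and let $\pi$ be monomial in coordinates $u_1,\ldots,u_n$ on
$U=\Spec R$. Then
\[
A=A'\simeq R[s_1,\ldots,s_k,u_1',\ldots,u_n']\big/
(u_j-u_j'\bs^{w_j}\mid 1\le j\le n),
\]
where on the right the $s_i$ and $u_j'$ are independent variables. The scheme
$\Spec A$ is regular, and at each of its points the $s_i$ which vanish are
parameters.
\end{theorem}

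\begin{proof}
Denote the quotient ring by $\tilde A$ and its equations by $g_j$. For
$\omega\subset\{1,\ldots,k\}$, let $I$ be the set of $j$ such that
$\nu_i(u_j)>0$ for some $i\in\omega$. Invert the $s_i$ with $i\notin\omega$. For
$j\notin I$ the equation $g_j$ now eliminates $u_j'$, and we are left with
\[
Q/(g_j\mid j\in I),\qquad
Q=R[s_i\ (i\in\omega),\ s_i^{\pm1}\ (i\notin\omega),\ u_j'\ (j\in I)] .
\]
In the regular ring $Q$ we have the equality of ideals
\begin{equation}\label{eq:ideals}
(s_i,g_j\mid i\in\omega,\ j\in I)=(s_i,u_j\mid i\in\omega,\ j\in I).
\end{equation}
At each point of their zero set, the generators on the right are parameters. The
generators on the left are equal in number, so they are parameters as well.
Letting $\omega$ vary, we see that $\tilde A$ is regular and that the $s_i$
vanishing at any point are parameters there.

In particular $\tilde A$ embeds in
$\tilde A[1/s_1\cdots s_k]=R[\bt^{\pm1}]$, and its image is $A'$. For the same
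reason $A'/(s_i)$ embeds in its localization at the other $s_l$. By
\eqref{eq:ideals} for $\omega=\{i\}$, this localization is a localized polynomial
ring over the domain $R/(u_j\mid j\in I)$. So $s_i$ is prime, and Lemma \ref{key}
applies.
\end{proof}

\subsection{Locally toric schemes}

The same lemma gives \eqref{eq:B} over a singular base. This case is not needed
for resolution.

\subsubsection{Toric charts}\label{charts}
Let $\kappa$ be a field, and let $\Spec\kappa[P]$ be a normal affine toric
variety with character lattice $M=P^{\rm gp}$. A \emph{toric chart} is a regular
morphism $U=\Spec R\to\Spec\kappa[P]$. Write $u^m\in R$ for the image of the
character $\chi^m$. The \emph{toric parameters} $u_1,\ldots,u_n$ are the images
of generators of $P$ modulo units. The morphism $\pi$ is \emph{locally toric} if,
locally on $X$, it is the pullback along a toric chart of a proper birational
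toric morphism. It is then monomial in the toric parameters.

If $X$ is regular, a chart maps into the regular locus of $\Spec\kappa[P]$ by
flatness \cite[Theorem 23.7]{Mat}. Locally we may therefore take its target to be
$\AA^n\times\GG_m^r$, and then the toric parameters are coordinates. Thus Theorem
\ref{structure} applies to locally toric morphisms to $X$. Likewise, pullbacks of
monomial ideals along charts are locally monomial in the sense of \ref{coord}.

\begin{theorem}[{\cite[Theorem 3.4.3]{W23}}]\label{toric}
If $\pi$ is locally toric, then \eqref{eq:B} holds locally on $X$, up to torus
factors. If $X$ is also regular, then $B$ is regular and $B_+$ is open in $B$.
\end{theorem}

\begin{proof}
The second assertion follows from Theorem \ref{structure} and Lemma
\ref{open}(2). For the first, note that for each face $F$ of $P$ the quotient
$R_F=R\otimes_{\kappa[P]}\kappa[F]$ of $R$ is normal, since normality ascends
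along regular morphisms \cite[Theorem 32.2]{Mat}. Shrink $U$ so that each $R_F$
is a domain or zero.

Map $\kappa[P]$ to $Q=\kappa[P][s_1,\ldots,s_k]$ by
$\chi^m\mapsto\chi^m\bs^{\nu(u^m)}$. The ring
$\tilde A=R\otimes_{\kappa[P]}Q$ is flat over $Q$. Hence it embeds in
$\tilde A[1/s_1\cdots s_k]=R[\bt^{\pm1}]$. The element $1\otimes\chi^m$ goes to
$u^m\bt^{\nu(u^m)}$, so the image is $A'$. By flatness again, $A'/(s_i)$ embeds
in $R\otimes_{\kappa[P]}L$, where $L=\kappa[M][s_l^{\pm1}\mid l\ne i]$.

The map $\kappa[P]\to L$ factors through $\kappa[F]$, for the face
$F=\{m\mid\nu_i(u^m)=0\}$. As $F^{\rm gp}$ is a direct summand of $M$, the ring
$L$ is a Laurent polynomial ring over $\kappa[F^{\rm gp}]$. Therefore
$R\otimes_{\kappa[P]}L$ is a Laurent polynomial ring over a localization of
$R_F$. So $s_i$ is prime, and Lemma \ref{key} applies.
\end{proof}

\section{Resolution by a single cobordant blow-up}

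From now on $X$ is regular, and $\pi$ is the normalized blow-up of a locally
monomial ideal $\cJ$ with $\codim V(\cJ)\ge2$.

\subsection{Strata and initial ideals}

\subsubsection{Weighted normal bundles}
For $\omega\subset\{1,\ldots,k\}$ and $a\in\ZZ^\omega$, let
$\cF^a=\pi_*\cO_W(-\sum_{i\in\omega}a_iE_i)\subset\cO_X$. With $e_i$ the standard
basis of $\ZZ^\omega$, set
\[
\gr_\omega\cO_X=\bigoplus_{a\in\ZZ^\omega}
\Bigl(\cF^a\Big/\sum_{i\in\omega}\cF^{a+e_i}\Bigr),\qquad
N_\omega=\Spec_X\gr_\omega\cO_X .
\]
Only degrees $a\ge0$ contribute. The \emph{initial ideal} $\inn_\omega\cI$ has as
its part of degree $a$ the image of $\cI\cap\cF^a$. Its zero scheme is the
\emph{weighted normal cone} of $V(\cI)$. The \emph{weak initial ideal}
$\inn^\circ_\omega\cI$ is generated by the image of $\cI$ in degree
$(\nu_i(\cI))_{i\in\omega}$. Put
\[
N_\omega^+=N_\omega\smallsetminus V(\inn_\omega^\circ\cJ).
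\]
We allow $\omega=\emptyset$. In this case $N_\omega=X$, both initial ideals equal
$\cI$, and $N_\omega^+=X\smallsetminus V(\cJ)$.

Let $S_\omega\subset B$ be the subscheme where $s_i=0$ for $i\in\omega$ and the
other $s_i$ are invertible. These strata partition $B$, and they are regular by
Theorem \ref{structure}.

\begin{lemma}\label{strata}
We have $S_\omega=N_\omega\times\GG_m^{k-|\omega|}$. The restrictions of
$\sigma^s(\cI)$ and $\sigma^\circ(\cI)$ to $S_\omega$ are the pullbacks of
$\inn_\omega\cI$ and $\inn^\circ_\omega\cI$. In particular,
$S_\omega\cap B_+=N_\omega^+\times\GG_m^{k-|\omega|}$.
\end{lemma}

\begin{proof}
Inverting $s_i$ removes the condition $\nu_i(f)\ge a_i$. So inverting all $s_i$
with $i\notin\omega$ turns $\cA$ into
\[
\Bigl(\bigoplus_{a\in\ZZ^\omega}\cF^a\bt^a\Bigr)[t_i^{\pm1}\mid i\notin\omega].
\]
The strict transform becomes the same expression with $\cI\cap\cF^a$ in place of
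$\cF^a$. The weak transform becomes the ideal generated by
$\cI\prod_{i\in\omega}t_i^{\nu_i(\cI)}$. Now divide by $(s_i\mid i\in\omega)$,
which in degree $a$ is $\sum_{i\in\omega}\cF^{a+e_i}$. The last assertion follows
from Lemma \ref{open}(1).
\end{proof}

\subsection{The resolution theorem}

A closed subscheme of $B_+$ is \emph{transversal to $D$} if at each of its points
it is defined by functions which, together with the $s_i$ vanishing there, are
parameters. The words ``of codimension at least $d$'' refer to every irreducible
component, and they allow the empty scheme.

\begin{theorem}\label{main}
Let $X$ be a regular scheme, and let $B_+\to X$ be the cobordant blow-up of a
locally monomial ideal $\cJ$ with $\codim V(\cJ)\ge2$. Let $Y=V(\cI)\subset X$
have pure codimension $d\ge1$, and let $Y'\subset Y^\circ$ be its strict and weak
transforms in the regular scheme $B_+$.
\begin{enumerate}
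\item The scheme $Y'$ is regular of pure codimension $d$ and transversal to $D$
if and only if, for every $\omega$, the subscheme
$V(\inn_\omega\cI)\cap N_\omega^+$ is regular and of codimension at least $d$ in
$N_\omega^+$.
\item Suppose that the latter condition holds with $\inn^\circ_\omega\cI$ in
place of $\inn_\omega\cI$. Then $Y'$ has the properties in \textup{(1)}, and the
following are equivalent:
\begin{enumerate}
\item $\inn_\omega\cI$ and $\inn^\circ_\omega\cI$ have the same zero set in
$N_\omega^+$ for every $\omega$;
\item $Y^\circ=Y'$;
\item $Y^\circ$ is regular of pure codimension $d$.
\end{enumerate}
They hold whenever $\cI$ is locally generated by $d$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the condition on the initial ideals. Put $\fa=\sigma^s(\cI)$ in case (1)
and $\fa=\sigma^\circ(\cI)$ in case (2). Let $q\in V(\fa)\cap B_+$, and let
$S_\omega$ be the stratum containing $q$. By Lemma \ref{strata}, near $q$ the
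scheme $V(\fa)\cap S_\omega$ is regular and of codimension at least $d$ in
$S_\omega$. So there are $v_1,\ldots,v_d\in\fa_q$ that restrict to parameters on
$S_\omega$. By Theorem \ref{structure},
\begin{equation}\label{eq:par}
v_1,\ldots,v_d,\ s_i\ (i\in\omega)\quad\text{are parameters of }\cO_{B,q}.
\end{equation}
If $q\in Y'$, choose a minimal prime $\fp$ of $\sigma^s(\cI)_q$. It has height
$d$, since $\sigma^s(\cI)$ defines the closure of $Y\times\GG_m^k$. In the chain
\[
(v_1,\ldots,v_d)\subset\fa_q\subset\sigma^s(\cI)_q\subset\fp
\]
both ends are primes of height $d$, so all four ideals coincide. This proves the
assertions about $Y'$. Conversely, a transversal $Y'$ of codimension $d$ meets
each $S_\omega\cap B_+$ in a regular subscheme of codimension $d$, possibly
empty. Lemma \ref{strata} then completes the proof of (1).

In case (2), the chain also shows that $Y^\circ$ and $Y'$ have the same ideal at
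each point of $Y'$. Condition (a) says that they have the same points. Thus
(a)$\Leftrightarrow$(b)$\Rightarrow$(c). If (a) fails, some generic point $q$ of
$Y^\circ$ lies outside $Y'$, and hence in $D$. Then $\omega\ne\emptyset$ in
\eqref{eq:par}, so $q$ has codimension greater than $d$. This contradicts (c). By
Krull's height theorem it is also impossible when $\cI$, and with it
$\sigma^\circ(\cI)$, is locally generated by $d$ elements.
\end{proof}

\begin{remark}
Hypothesis (1) of \cite[Theorem 4.4.5]{W23} is our regularity condition for
$\omega=\emptyset$. Hypotheses (2) and (2$'$) there are our regularity conditions
for $\omega\ne\emptyset$. They are imposed only at the faces of a dual complex,
which record the components of the intersections $\bigcap_{i\in\omega}E_i$. This
makes no difference: $s_i$ is a unit over $W\smallsetminus E_i$, so every point
of $S_\omega\cap B_+$ lies over such a component. The assumptions in \cite{W23}
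that $Y$ is integral and that $\cI\subset\cJ$ are not needed.

In part (1), the condition on codimension is automatic when $|\omega|\le1$,
because no component of $Y'$ lies in $D$. So for a weighted center, which has one
exceptional divisor, part (1) adds no hypothesis.
\end{remark}

\subsection{The order and the Newton polytope}

\begin{corollary}[{\cite[Theorem 4.7.2]{W23}}]\label{order}
If, for every $\omega$, the ideal $\inn_\omega\cI$ has order less than $m$ at all
points of $N_\omega^+$, then $\sigma^s(\cI)$ has order less than $m$ at all
points of $B_+$. The same holds for $\inn^\circ_\omega\cI$ and
$\sigma^\circ(\cI)$.
\end{corollary}

\begin{proof}
The order cannot drop under restriction to $S_\omega$, and it is unchanged by a
torus factor. Apply Lemma \ref{strata}.
\end{proof}

\subsubsection{Hypersurfaces}
Let $X=\AA^n_Z$, with $Z$ regular and integral. Let
$f=\sum_{\alpha\in\Lambda}c_\alpha x^\alpha$ with $0\ne c_\alpha\in\cO(Z)$, and
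take $\cJ=(x^\alpha\mid\alpha\in\Lambda)$, still with $\codim V(\cJ)\ge2$.
Replacing $\cJ$ by its integral closure does not change $B_+$. Put
\[
\Lambda_\omega=\{\alpha\in\Lambda\mid
\nu_i(x^\alpha)=\nu_i(\cJ)\text{ for }i\in\omega\},\qquad
f_\omega=\sum_{\alpha\in\Lambda_\omega}c_\alpha x^\alpha .
\]
Thus $f_\emptyset=f$. The other nonzero $f_\omega$ are the parts of $f$ on the
faces of its Newton polytope that are called supporting faces in \cite{W23}.

\begin{corollary}[{\cite[Theorem 4.5.9]{W23}}]\label{newton}
If $\Sing V(f_\omega)\subset V(x^\alpha\mid\alpha\in\Lambda_\omega)$ for every
$\omega$, then the strict and weak transforms of $V(f)$ in $B_+$ coincide and are
regular.
\end{corollary}

\begin{proof}
We may take $Z$ affine. Theorem \ref{structure} shows that $A$ is the polynomial
ring $\cO(Z)[s_1,\ldots,s_k,x_1',\ldots,x_n']$. Consider
\[
F=f\bt^{\nu(\cJ)}
=\sum_{\alpha\in\Lambda}c_\alpha x'^{\alpha}\bs^{\nu(x^\alpha)-\nu(\cJ)}\in A .
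\]
Set $s_i=0$ for $i\in\omega$ and $s_i=1$ otherwise. By Lemma \ref{strata}, this
identifies $N_\omega$ with $\AA^n_Z$. It takes $F$ to $f_\omega$ and
$\sigma^\circ(\cJ)$ to $(x^\alpha\mid\alpha\in\Lambda_\omega)$. Since
$f_{\{i\}}\ne0$, none of the primes $s_i$ divides $F$, so $F$ generates both
transforms. Finally, if $N_\omega^+\ne\emptyset$, then
$\Lambda_\omega\ne\emptyset$ and $f_\omega\ne0$. This is the condition on
codimension in Theorem \ref{main}(1).
\end{proof}

This includes the Newton nondegenerate case treated by Abramovich--Quek
\cite[Theorem 5.1.2]{AQ}. Indeed, on a coordinate torus outside
$V(x^\alpha\mid\alpha\in\Lambda_\omega)$, the function $f_\omega$ restricts to
the part of $f$ on some face. In the nondegenerate case that part has order at
most one, and hence so does $f_\omega$.

\subsection{Counterexamples to the uncorrected statement}

In both examples $X$ is an affine space over a field, $Y=V(\cI)$ is integral,
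$\cI\subset\cJ$, and $Y$ is regular outside the origin $V(\cJ)$.

\begin{example}[Strict transform]\label{ex1}
In $\kappa[x,y]$ let $\cJ=(x^3,xy,y^3)$ and $\cI=(x^3-y^4)$. The two bounded
edges of the Newton polygon of $\cJ$ give the exceptional valuations, with
weights $(1,2)$ and $(2,1)$. Thus $B=\Spec\kappa[s_1,s_2,x',y']$, where
$x=x's_1s_2^2$ and $y=y's_1^2s_2$, and
\[
\sigma^\circ(\cJ)=(x'^3s_2^3,\ x'y',\ y'^3s_1^3),\qquad
\sigma^s(\cI)=(x'^3s_2^2-y'^4s_1^5).
\]
Each $N_\omega$ is a plane, and Lemma \ref{strata} gives
\[
\begin{array}{c|ccc}
\omega&\{1\}&\{2\}&\{1,2\}\\ \hline
\inn_\omega\cI&(x^3)&(y^4)&(0)\\
\inn^\circ_\omega\cJ&(x^3,xy)&(xy,y^3)&(xy)
\end{array}
\]
In the first two cases $V(\inn_\omega\cI)$ misses $N_\omega^+$. In the third it
is the whole plane, which is regular but has codimension zero. So all the
hypotheses of \cite[Theorem 4.4.5]{W23} for the strict transform hold.
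Nevertheless, $Y'$ is singular at the point $s_1=s_2=0$, $x'=y'=1$ of $B_+$.

Defining $\inn_{\{1,2\}}\cI$ by taking initial ideals successively would not
repair the statement. It would give $(x^3)$ or $(y^4)$, and both zero sets lie
in $V(xy)$.
\end{example}

\begin{example}[Weak transform]\label{ex2}
In $\QQ[x,y,z]$ let $\cJ=(x,y,z)$, and let
\[
\cI=(x^4-yz^3,\ y^4-2xz^3,\ x^3y^3-2z^6)
\]
be the ideal of maximal minors of
$\left(\begin{smallmatrix}x^3&z^3&y\\2z^3&y^3&2x\end{smallmatrix}\right)$.
The plane $z=0$ meets $Y$ only at the origin. Where $z\ne0$, put $\xi=x/z$. There
$Y$ is given by $y=\xi^4z$ and $\xi^{15}=2$, so it is integral and regular of
codimension two. A determinantal ideal of the expected height is unmixed
\cite[Theorem 18.18]{Eis}, and therefore $Y$ is integral.

There is one exceptional divisor, and the two quartics generate
$\inn^\circ_{\{1\}}\cI$. In $N^+_{\{1\}}=\AA^3\smallsetminus\{0\}$ they define
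the scheme $z\ne0$, $y=\xi^4z$, $\xi^{16}=2\xi$, which is regular of codimension
two. So hypothesis (2$'$) of \cite[Theorem 4.4.5]{W23} holds, even with the
expected codimension. However,
\[
\sigma^\circ(\cI)=
\bigl(x'^4-y'z'^3,\ y'^4-2x'z'^3,\ s_1^2(x'^3y'^3-2z'^6)\bigr)
\]
localizes to $(x',y',s_1^2)$ at the point $x'=y'=s_1=0$, $z'=1$ of $B_+$. The
weak transform is not reduced there. Hence condition (a) of Theorem
\ref{main}(2) is not automatic.
\end{example}

\end{document}
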